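# A method of optimal order for travelling waves in nonhomogeneous media with obstacles and interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the geometric theory of excitable media, wave fronts are the level sets of the least propagation time. We compute this time in a planar medium with variable speed, curved obstacles and refracting interfaces. For data of class $C^k$, $k\ge2$, a uniform error $\varepsilon$ is reached from $O(\varepsilon^{-2/k})$ samples of the medium in $O(\varepsilon^{-2/k-\delta})$ operations, for any $\delta>0$. A matching lower bound shows that no deterministic method has a smaller exponent. Nothing is assumed about caustics, collisions of fronts or the convexity of the curves. The result applies to any fixed number of turns of a wave rotating around an obstacle.

## 1. Introduction

A chemical or biological wave of excitation can be described by the time $S(x)$ at which it reaches the point $x$. This function is the eikonal, and its level sets are the fronts. Kály-Kullai [1] simulated such fronts without tying them to a grid, by moving a linked list of points along their normals. In a homogeneous annulus the observed error was roughly proportional to the time step. No error bound was proved.

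High accuracy is difficult because $S$ is not smooth, even when the medium is. Fronts form corners, rays creep around obstacles, and head waves run along interfaces. There are three established approaches.

i) Grid methods. Fast marching [2, 3] is at best of first order, so it costs at least $\varepsilon^{-2}$ operations. A multilevel version needs about $\varepsilon^{-3/2}$ for a single destination in typical smooth cases [4]. The estimates for discontinuous speeds in [5, 6] are of order at most one. Higher orders have been observed numerically, or proved for smooth solutions [7, 8].

ii) Ray methods. Wavefront construction [9] and the phase flow method [10] interpolate between rays. The latter has high order for smooth flows, but does not treat creeping rays or head waves generated at boundaries.

iii) Geometric algorithms for piecewise constant speed. The cost is logarithmic in $1/\varepsilon$ for polygonal regions [11], and for curved obstacles in a homogeneous medium [12]. For circular interfaces, [13] uses $O(1/\varepsilon)$ points on each circle.

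We give a method of order $k$ in the maximum norm, for every $k\ge2$, when variable speed, curved obstacles and interfaces are all present. Its cost is almost linear in the number of samples that any deterministic method needs (Theorems 1 and 2). We know of no earlier bound of this kind.

Several ingredients are known. Propagating intervals of rays, and counting them by planarity, come from shortest path algorithms such as [11]. We also use interpolation of the ray flow [10], the graph of common tangents [14], a variant of Moreau's proximal map [15], and Yomdin's approximation of semialgebraic functions [16]. The new steps are a rule that selects few enough rays even near the critical angle (Lemma 4), and a proof that the arrival times on a boundary always have a short polynomial description (Lemma 8).

## 2. The geometric theory

### 2. 1. The medium and the eikonal

The theory goes back to Wiener and Rosenblueth [17]. Fix an integer $k\ge2$ and a constant $\Lambda$. The medium is a compact connected set $\Omega\subset[-1,1]^2$ bounded by simple closed curves, namely the outer wall and the borders of the obstacles. Further simple closed curves, the interfaces, cut it into closed regions. Each region $R$ has a slowness $n_R=1/v$, given as a function on the plane. We assume the following.

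(a) There are at most $\Lambda$ curves. They are disjoint and are parametrised on $\mathbb R/\mathbb Z$, with $\|\gamma\|_{C^k}\le\Lambda$ and $|\gamma'|\ge1/\Lambda$. Their union has reach at least $1/\Lambda$, that is, points closer than this have a unique nearest point on it.

(b) $\|n_R\|_{C^k}\le\Lambda$ and $n_R\ge1/\Lambda$.

(c) At every point of an interface, the two slownesses differ by at least $1/\Lambda$.

(d) The initial front is a union of at most $\Lambda$ points and closed arcs. Each arc is part of one of the curves, or is a simple arc in one region obeying the bounds in (a). In the latter case, its distance from the curves is everywhere at least $1/\Lambda$ times the distance to its nearer end.

The propagation time of a path is $\int n\,|dx|$, with the smaller slowness used on an interface. By Fermat's principle, $S(x)$ is the least time from the initial front to $x$. It suffices to treat one initial point or arc, since we can take a minimum afterwards. If it is not on a curve, we call it $\Sigma$.

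In this section the positive constants $c,C,K$ depend only on $k$ and $\Lambda$. By (a) and (b), $S\le C$.

**Lemma 1.** *In the definition of $S$ it suffices to use paths made of a bounded number of arcs, each lying in one region and timed with its slowness.*

*Proof.* Consider an excursion of length at most $c$ into the slower side of an interface, from $p$ to $q$. It takes time at least $(1-Cc)\,n_{\rm slow}(p)|p-q|$. The interface arc from $p$ to $q$ takes at most $(1+Cc)\,n_{\rm fast}(p)|p-q|$. By (c), for small $c$ we may replace all such excursions by these arcs. Only boundedly many excursions remain, and we cut the path at their ends. ∎

For a region $R$ with boundary $\Gamma$, let $d_R$ be the least time within $R$. Given bounded, lower semicontinuous starting times $f\ge0$ on $\Gamma$, put

$$w(x)=\min\{f(p)+d_R(p,x):\ p\in\Gamma\cup\Sigma\}.\tag{1}$$

Here $f=0$ on $\Sigma$, and $\Sigma$ is omitted unless it belongs to $R$.

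Start with $f=0$ on the initial front and with a constant larger than $\max S$ elsewhere. Solve (1) in every region, and replace $f$ on each curve by the smaller of the adjacent solutions. By Lemma 1, a bounded number of these sweeps gives $S$. Errors in $f$ are not amplified by (1), so it remains to solve (1).

### 2. 2. Optimal paths in one region

Lengths and curvatures now refer to the metric $n^2|dx|^2$, where $n=n_R$. *Rays* are its unit speed geodesics in the plane, and $d$ is its distance. We parametrise $\Gamma$ by arclength, $s\mapsto p(s)$, and identify points with their parameters.

We use only that $n$ is bounded in $C^2$ and bounded below, and that $\Gamma$ is $C^1$ and piecewise $C^2$, with bounded curvature and reach at least $c$. We take $\Sigma$ to lie in the interior of $R$, as will be arranged in 3.1. Three standard facts are needed.

(F1) Shortest paths in $R$ are $C^1$, have curvature at most $C$, and are rays in the interior [18, 19]. Hence they touch $\Gamma$ tangentially except at their ends, and $d\le d_R\le d+Cd^3$ for nearby points.

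(F2) For small $e$, the Euclidean nearest point projection onto $R$ is $(1+Ce)$-Lipschitz on the $e$-neighbourhood of $R$ [20, Theorem 4.8].

(F3) At a small distance $\lambda$ from $x$, the Hessian of $d(\cdot,x)$ vanishes radially and is at most $C/\lambda$ transversally.

A path realising (1) is *optimal*, and $w$ grows at unit rate along it. Its maximal open arcs avoiding $\Gamma\cup\Sigma$ are its *legs*. Two legs that end on $\Gamma$ are disjoint or equal. Otherwise, switching from one to the other would give an optimal path with a corner.

**Lemma 2.** *Suppose that an optimal path leaves $p(s_0)$ at an angle $\alpha\in[0,\pi]$ to $p'(s_0)$ and continues for a time at least $\ell$, where $\ell\le C$. Then, for $|u|\le c\ell$,*

$$w(s_0+u)\ge w(s_0)+u\cos\alpha-\frac K\ell\,u^2(\sin\alpha+|u|).$$

*Proof.* Put $\lambda=\max(2|u|,\,c_0\ell\sin\alpha)$ with $c_0$ small, and $b=\sin\alpha+\lambda$. Let $x$ be the point that the path reaches after time $\lambda$. Then

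$$w(s_0+u)\ge w(s_0)+\lambda-d_R(p(s_0+u),x).$$

Let $\psi(v)=d(p(s_0+v),x)$ for $|v|\le|u|$. The chords defining $\psi$ have length comparable to $\lambda$. Since the curvatures are bounded, their angles $\beta$ with $\Gamma$ satisfy $|\sin\beta|\le Cb$. By (F3), $\psi''\le C\sin^2\beta/\lambda+C|\sin\beta|\le Cb^2/\lambda$. Therefore

$$\psi(u)\le\psi(0)+u\psi'(0)+Cu^2b^2/\lambda .$$

Suppose that $\lambda=c_0\ell\sin\alpha$. The path and the chords leave $\Gamma$ at angles whose sines are comparable to $\sin\alpha$, and they turn by only $O(\lambda)$. So they do not meet $\Gamma$ again. Thus $d_R=\psi$, $\psi(0)=\lambda$ and $\psi'(0)=-\cos\alpha$. The error term is at most $Cu^2\sin\alpha/\ell$.

Suppose that $\lambda=2|u|$. Then $\psi(0)\le\lambda$, $|\psi'(0)+\cos\alpha|\le C\lambda b$ and $d_R\le\psi+C\lambda^3$. The total error is at most $C|u|b^2$. In this case $b\le C|u|/\ell$, which gives the claim. ∎

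**Lemma 3.** *Divide $\Gamma\cup\Sigma$ into $m$ disjoint intervals, called cells, and consider a family of legs ending on $\Gamma$.*

*(i) Only $O(m)$ ordered pairs of cells are joined by a leg.*

*(ii) If at most one leg ends at each point, then $\Gamma$ can be cut into $O(m)$ intervals such that the legs ending in any one of them start in at most two cells.*

*Proof.* Choose one leg for each pair. In each cell, contract a compact interval containing the chosen ends. The resulting graph is planar, so Euler's formula gives (i).

For (ii), fix a cell $J$ and ignore the legs that start in $J$. Suppose that points $q_1<q_2<q_3<q_4$ of $J$ receive legs from cells $I,I',I,I'$, with $I\ne I'$. The first and third legs, together with arcs of $I$ and $J$, form a Jordan curve. It separates the second leg from the fourth, although these are connected through $I'$. This is impossible.

A sequence on $m_J$ symbols without such an alternation has at most $2m_J-1$ runs. Summing over $J$ and using (i) proves (ii). ∎

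Legs starting at one point may also be divided into cells according to intervals of directions. To see this, cut out a small disc around the point. The proof uses only finitely many legs at a time.

## 3. Description of the method

### 3. 1. Modelling of the medium, the rays and the front

**Operations.** We count operations on real numbers. These include comparisons, rounding, the exponential function, and roots of polynomials of bounded degree.

Let $h$ be small and $H=h^{1+\delta}$, with $\delta$ small. Bounds on degrees, and constants in operation counts and polynomial approximations, may depend on $k,\Lambda,\delta$. We write $A\preceq B$ if $A=O(h^{-C\delta}B)$, with $C$ depending only on $k,\Lambda$.

A set or function is *simple* if it is semialgebraic with a description of bounded size and degree. Projection, minimisation, and decomposition into components or monotone parts preserve simplicity and cost $O(1)$. Two points of a connected simple set are joined in it by a simple path [21]. The lower envelope of $m$ simple functions of one variable has $O(m\log m)$ simple parts and costs $O(m\log^2m)$ [22].

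**The medium.** Sample the slowness, the curves and $\Sigma$ with spacing $h$. Glue local interpolants of degree $k-1$ by a fixed smooth partition of unity. The error is $O(h^k)$, the $C^2$ norms stay bounded, and derivatives of order $j\ge2$ are $O(h^{2-j})$.

Let $\kappa$ be the curvature of $\Gamma$, taken positive where tangent rays enter the interior of $R$. We perturb $\Gamma$ so that $|\kappa|\ge h^k$. On each parameter interval of length $H$, approximate $\kappa$ within $h^k$ by a polynomial of bounded degree, and cut where this polynomial crosses $\pm2h^k$. On each resulting interval, either $|\kappa|\ge h^k$ or $|\kappa|\le3h^k$.

In the second case, displace the curve normally by a function $\varphi$. Let $\varphi$ and $\varphi'$ vanish at both ends, and let $\varphi''=Bh^k,-Bh^k,-Bh^k,Bh^k$ on the four quarters. The curvature changes by $\varphi''$ times a factor bounded away from zero, plus $O(Bh^{k+1})$. A large constant $B$ therefore suffices.

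Now $\Gamma$ consists of $O(1/H)$ closed *pieces* of length $O(H)$. Each is *convex* ($\kappa\ge h^k$) or *concave* ($\kappa\le-h^k$). A disc of radius $H$ meets $O(1)$ pieces.

Shorten $\Sigma$ by $O(h^k)$ so that it lies in the interior. If nothing remains, replace it by a nearest point of the new region, which is put into $f$ if it lies on $\Gamma$. By (F2), applied in both directions, all these changes alter (1) by $O(h^k)$. From now on $R,n,w$ refer to the modified region.

**The rays.** Define a decreasing function $g$ on the real line by

$$g(a)=1-a|a|\quad(a\le1),\qquad g(2-a)=-g(a).$$

Then $g'(a)=-2\operatorname{dist}(a,\{0,2\})$. We describe a direction by $a\in[0,2]$, where $\cos\alpha=g(a)$. The map $a\mapsto\alpha$ is bi-Lipschitz, and analytic on $[0,1]$ and on $[1,2]$. Let $X(s,a,t)$ be the ray from $p(s)$ in this direction.

For a length $\ell\le C$, put $\bar\ell=\max(\ell,h)$. A *patch* is the restriction of $X$ to a box in which:

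- $s$ stays in one piece;
- $a$ stays in an interval of length $H/\bar\ell$ within $[0,1]$ or $[1,2]$;
- $t\le3\bar\ell$ stays in one time step of length $H$.

Its image has diameter $O(H)$.

Rescale space and time by $\bar\ell$. Differentiating the ray equation and applying Gronwall's inequality bounds the derivatives of order $j$ by $O((h/\bar\ell)^{1-j})$. Interpolation of degree $j$ on a patch therefore has error $O(h^{\delta j})$. The node values are obtained by a Taylor method with step $H$, at cost $O(1)$ per step.

Thus, for any fixed $A$, polynomials of bounded degree approximate the patches and the pieces within $h^A$ in $C^1$. The algorithm defines all its sets by these polynomials. We take $A$ so large that their errors are absorbed by the margins below, and do not distinguish them in the notation.

**The front.** A *table* is a 1-Lipschitz, piecewise polynomial function $V(s)$ of bounded degree on $\Gamma$. Its intervals refine the pieces, and their number is denoted by $M$.

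The *closure* of a function $U$ is $\min_{s'}(U(s')+|s-s'|)$, taken on each closed curve. It accounts for travel along $\Gamma$. It is computed by sweeping in both directions, and multiplies the number of simple or polynomial parts by at most a constant.

### 3. 2. Start of the computation

Let $f$ be piecewise polynomial, with $\preceq1/h$ parts. We maintain a table $V$, a time $\tau$ and a tolerance $\eta$ such that

$$V\le f,\qquad V\ge w-\eta\ \text{ on }\Gamma,\qquad V\le w+\eta\ \text{ where }w\le\tau.\tag{2}$$

Initially $V$ is the closure of $f$ and $\tau=-1$.

Fix a small constant $r=r(k,\Lambda)$. Within distance $3r$ of any of its points, $\Gamma$ is then a single graph of small slope, and so are its tangent rays.

One round will replace $(\tau,\eta)$ by $(\tau+r/2,\eta^{1/192})$. The number of rounds depends only on $k,\Lambda$. We can therefore start with $\eta$ equal to a fixed power of $h$ such that, throughout,

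$$\theta:=\eta^{1/24}\le h^{20(k+3)}.\tag{3}$$

### 3. 3. One round of the computation

#### 3. 3. 1. Overview

A round consists of four operations:

1) Launch bundles of rays from the table.

2) Move the bundles and record their arrivals at $\Gamma$.

3) Continue these arrivals along $\Gamma$ and its tangents.

4) Compress the result into a new table.

For the analysis, fix an optimal path to each $q\in\Gamma$ with $w(q)\le\tau+r$. Let $p_0$ be its last point on $\Gamma$ with $w\le\tau$, or its starting point if there is none. If $p_0\in\Gamma$, then (2) gives $|V(p_0)-w(p_0)|\le\eta$.

Let $L$ be the time from $p_0$ to $q$. If $p_0\in\Gamma$ and $L<\theta^{12}$, then $|V(q)-w(q)|\le C\theta^{12}$, and we call the path *short*. Other paths with $p_0\in\Gamma$ have a *scale*, the power $\ell$ of 2 with $\ell\le L<2\ell$. There are $O(\log(1/h))$ scales.

The *first leg* runs from $p_0$ to the next boundary point $p_1$. It has length zero if the path proceeds along $\Gamma$.

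After $p_1$ the path lasts at most time $r$, and so keeps one direction along $\Gamma$. It can touch only convex pieces, since a contact elsewhere could be shortened. It thus consists of arcs of convex pieces and of *tangent legs* leaving them. At most one such leg leaves each piece, because a tangent ray does not return to its convex piece within time $r$.

#### 3. 3. 2. Launching

For each scale put $\rho=c_1\ell\le1$, with $c_1$ small. Let $\Phi(v)=\rho G(v/\rho)$, where $G'=g$. Regard $V$ as periodic on each curve. For real $y$, define

$$s(y)=\text{the least minimiser of }V(s)-\Phi(s-y),\qquad a(y)=\frac{s(y)-y}{\rho}.$$

Since $V$ is 1-Lipschitz and $|g|>1$ outside $[0,2]$, we have $a(y)\in[0,2]$. Since $\Phi$ is strictly concave, $s(y)$ is nondecreasing. It is computed from one lower envelope.

We launch the ray with data $(s(y),a(y))$ at the time $V(s(y))$. Either $s(y)$ is locally constant or the minimisation gives $V'=g(a)$, apart from finitely many $y$. So along this family

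$$dV=\cos\alpha\,ds.\tag{4}$$

Cut one period of $y$ into *bundles*, on each of which $s(y)$ is simple and continuous and the rays fit into one patch per time step. Only $\preceq M$ bundles are needed. Indeed, monotonicity gives $O(M)$ intervals on which $s(y)$ is simple and stays in one interval of the table. A further $O(1/h)$ cuts make $y$ vary by at most $h$, and then $a$ varies by $O(h/\bar\ell)$. Each resulting interval needs $O(h/H)$ more cuts.

**Lemma 4.** *Let an optimal path leave $p(s_0)$ in the direction $a_0$ and continue for a time at least $\ell\ge\theta^{12}/2$. Suppose that $V(s_0)\le w(s_0)+\eta$, and put $y=s_0-\rho a_0$. Then*

$$|s(y)-s_0|+|a(y)-a_0|+|V(s(y))-w(s_0)|\le C\theta^4 .$$

*Among such paths, $s_0$ is a nondecreasing function of $y$.*

*Proof.* The quantity $\operatorname{dist}(a_0,\{0,2\})$ is comparable to $\sin\alpha$. Integrating $g'$ twice gives

$$\Phi(\rho a_0+u)\le\Phi(\rho a_0)+u\cos\alpha-c\,u^2\Big(\frac{\sin\alpha}{\rho}+\frac{|u|}{\rho^2}\Big).$$

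Put $F(s)=w(s)-\Phi(s-y)$. For small $c_1$, Lemma 2 yields

$$F(s_0+u)-F(s_0)\ge c|u|^3/\rho^2\qquad(|u|\le2\rho).$$

All minimisers of $F$ lie in $[y,y+2\rho]$. So $s_0$ is the unique one, and it is monotone in $y$.

For $u=s(y)-s_0$, the bounds on $V$ give $F(s_0+u)-F(s_0)\le2\eta$. Hence $|u|/\rho\le C(\eta/\rho)^{1/3}\le C\theta^4$. The stated estimates follow. ∎

From $\Sigma$ we also launch, at time zero, the normal rays on both sides and all rays from its ends. These form $O(1/H)$ bundles, approximated in the same way. They contain every first leg that starts on $\Sigma$.

By Gronwall's inequality, the first leg of every path that is not short is therefore *shadowed* by a launched ray. That is, the two agree within $C\theta^4$ in position, direction and time.

#### 3. 3. 3. Moving of a bundle

Bundles of scale $\ell$ are followed for time $3\bar\ell$, and those from $\Sigma$ for a sufficiently large constant time. Write $\sigma$ for the parameter of a bundle, and $T$ for the starting time plus $t$.

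A ray is *alive* as long as it has stayed within $\theta^3$ of $R$. The rays that violate this condition during a given step form $O(1)$ intervals of $\sigma$. Sorting their ends divides the bundle into $O(1/H)$ intervals, each labelled by the step in which its rays die.

We store the labels in a range-maximum tree. The first or last ray in a given interval that is alive at the start of a given step can then be found in logarithmic time.

There are two kinds of arrival.

- An *impact* is the pair $(q,T)$ at the death of a ray, where $q$ is the nearest boundary point. We record all impacts. They form $O(1/H)$ simple curves per bundle.
- A *graze* of sign $\pm$ is a triple $(\sigma,t,q)$ such that the ray is alive, is within $\theta^3$ of $p(q)$, and has direction within $\theta$ of $\pm p'(q)$.

Fix a step, a nearby piece and a sign. If we require survival only from the start of the step, the grazes form a simple set. In each component of this set, consider the rays that really are alive at the start of the step. Among their grazes, record one with least $\pm q$, to within $\theta^3$. This takes $O(1)$ tree queries, because the least $\pm q$ is a simple, hence piecewise monotone, function of $\sigma$.

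**Lemma 5.** *On each such component, $T\mp q$ varies by $O(\theta)$. For a fixed $q$, the times $T$ at which the rays of the bundle in one patch are within $\theta^3$ of $p(q)$ form $O(1)$ intervals of length $O(\theta^3)$.*

*Proof.* By (4) and the first variation formula, $dT=\langle\dot X,dX\rangle$. This also holds for the bundles from $\Sigma$.

Join two points of a component by a simple path. Along it, the total variation of a simple function is at most a constant times its oscillation. Hence $X-p(q)$ has variation $O(\theta^3)$, and

$$\Delta T=\int\langle\dot X,p'(q)\rangle\,dq+O(\theta^3).$$

For grazes the integrand is $\pm1+O(\theta)$. For fixed $q$ the integral vanishes. ∎

Let $V_1$ be the closure of the minimum of $V$ and all the records. It has $\preceq M^2$ simple parts. Projecting a living ray onto $R$ by (F2) shows that $V_1\ge w-O(\theta^3)$. We also have

$$V_1(p_1)\le w(p_1)+O(\theta)\tag{5}$$

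for every path that is not short. Indeed, the shadowing ray is alive when the first leg reaches $p_1$. If the leg arrives at an angle of at least $\theta/2$ to $\Gamma$, the ray dies within a further time $O(\theta^2)$, and its impact gives (5). Otherwise the ray has a graze at $p_1$. Travelling along $\Gamma$ from the recorded graze of that component gives (5), by Lemma 5.

#### 3. 3. 4. Creeping

For each convex piece and each direction, follow the bundle of its tangent rays for time $2r$. With starting times $\pm s+\text{const}$, these *tangent bundles* satisfy (4), so Lemma 5 applies to them too.

**Lemma 6.** *Let $J$ be a piece ahead of the convex piece $I$. Any two grazes in $J$ of the tangent bundle of $I$ differ by $O(\theta^{1/4}h^{-3k/4})$ in $\sigma$, $t$ and $q$.*

*Proof.* Write $\Gamma$ as a graph over a coordinate $\xi$, with $R$ above it, and use $\xi$ also to measure $\sigma$. The height $z$ of a ray above $\Gamma$ satisfies

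$$z''=\tilde\kappa+O(|z|+|z'|),$$

where $\tilde\kappa$ has the sign of $\kappa$ and $|\tilde\kappa|\ge ch^k$.

Let $z_\sigma$ belong to the ray tangent at $\sigma\in I$. Then $\partial_\sigma z_\sigma$ solves the linearised ray equation, with value $0$ and slope $-\tilde\kappa(\sigma)$ at $\sigma$. As $r$ is small, it is at most $-ch^k(\xi-\sigma)$ for $\xi\ge\sigma$. Hence, for $\sigma_1\le\sigma_2$ in $I$ and $\xi\ge\sigma_2$,

$$z_{\sigma_2}(\xi)\le z_{\sigma_1}(\xi)-ch^k(\sigma_2-\sigma_1)^2.\tag{6}$$

Let the two grazes be at $\xi_1,\xi_2$. There $|z_{\sigma_i}|+|z'_{\sigma_i}|\le C\theta$. Put $e=(\theta/h^k)^{1/2}$.

If $J$ is convex, variation of constants gives $z_{\sigma_2}(\xi)\ge ch^k(\xi-\xi_2)^2-C\theta$ on $J$. Together with (6) at $\xi_1$, this bounds both $|\xi_1-\xi_2|$ and $\sigma_2-\sigma_1$ by $Ce$.

If $J$ is concave, then $z_{\sigma_i}(\xi)\le-ch^k(\xi-\xi_i)^2+C\theta$ on $J$. The rays are alive, so both $\xi_i$ are within $Ce$ of the near end of $J$. Thus $z_{\sigma_2}(\xi_1)\ge-Ce$, and (6) gives $\sigma_2-\sigma_1\le C(e/h^k)^{1/2}$.

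In both cases the bound for $t$ follows from $t=d(p(\sigma),p(q))+O(\theta^3)$. ∎

For each $I$, direction and $J$ ahead of $I$ that have a graze, choose one graze. Make it an edge of weight $t$ from $\sigma$ to $q$. Join consecutive vertices along $\Gamma$ in both directions, with arclength as the weight. This graph has $O(H^{-2})$ edges.

Run Dijkstra's algorithm with initial values $V_1$. Let $V_2$ be the closure of the minimum of $V_1$ and the resulting vertex values.

Finally, give the tangent rays the starting times $V_2(\sigma)$. Let $V_3$ be the closure of the minimum of $V_2$ and their impacts. Each ray dies at most once, so $V_3$ has $\preceq M^2$ simple parts.

**Lemma 7.** *We have $V_3\ge w-\theta^{1/5}$ on $\Gamma$, and $V_3\le w+\theta^{1/5}$ where $w\le\tau+r$.*

*Proof.* By (F2), each edge or impact underestimates the time of a path in $R$ by at most $O(\theta^3)$. With (3), this gives the first bound.

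The second bound is already known for short paths. For the others, start from (5) and follow the path. The error of $V_2$ does not grow along boundary arcs. A tangent leg that ends at an angle below $\theta/2$ gives a graze, so Lemma 6 matches it with an edge. There are $O(1/H)$ such legs, and by (3) their errors sum to $o(\theta^{1/5})$. Only the last leg can end at a larger angle, and it then produces an impact within $O(\theta^2)$ of its end. ∎

#### 3. 3. 5. Compression

Without compression, the size of the table could be squared in every round. The next lemma prevents this.

**Lemma 8.** *On $\Gamma$, the function $\min(w,\tau+r)$ is within $\theta^{1/6}$ of a piecewise polynomial function of bounded degree with $\preceq M$ parts.*

*Proof.* We use the optimal paths fixed in 3.3.1.

*Counting pairs.* Label each first leg by the bundle that shadows it. At a given scale, Lemma 4 places the starting points of legs with different labels in intervals with disjoint interiors. At a shared end point, the labels occupy intervals of directions. Thus Lemma 3 applies, with $\preceq M$ cells, each carrying $O(1)$ labels. The same is true of the legs from $\Sigma$.

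It follows that only $\preceq M$ pairs (bundle, piece) occur as the label and the end of a first leg. Legs of length zero add $\preceq M$ pairs. Likewise, only $O(1/H)$ pairs of pieces are joined by tangent legs. A bundle is near a given piece during only $O(1)$ steps, since its patches have diameter $O(H)$ and rays have bounded length and curvature.

*Tangential contacts.* Suppose that a path which is not short is tangent to $\Gamma$ at a point of a piece $J$, at or after $p_1$, with sign $\pm$. Follow it backwards along $J$, which leaves $w\mp s$ unchanged. We reach one of the following:

- an end of $J$;
- the point $p_1$, where Lemma 5 puts $w\mp s$ within $O(\theta)$ of one of $O(1)$ numbers determined by the pair (bundle, $J$);
- the end of a tangent leg, where Lemma 6 puts $w\mp s$ within $\theta^{1/5}$ of a number determined by the pair of pieces.

Over all pieces, only $\preceq M$ numbers occur. The function $w\mp s$ is monotone, because $w$ is 1-Lipschitz. So we can divide $\Gamma$ into $\preceq M$ cells such that $w\mp s$ varies by $O(\theta^{1/5})$ on each cell containing a contact of sign $\pm$.

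*Last legs.* Apply Lemma 3(ii) to the first legs that end at their destination $q$, separately for each scale and for $\Sigma$. Apply it also to the final tangent legs, using the cells just constructed. Overlay all the partitions and that of the table. This gives $\preceq M$ intervals.

Over each interval, the graph of $\min(w,\tau+r)$ lies within vertical distance $O(\theta^{1/5})$ of a union of $O(\log(1/h))$ simple sets. They are:

- the constant $\tau+r$;
- the graph of $V$, for short paths;
- lines of slope $\pm1$, for paths that end along $\Gamma$;
- the sets $\{(q,T):|X-p(q)|\le\theta^3\}$ of the relevant bundles.

In the last item, tangent bundles are given the starting times $\pm s+\text{const}$ supplied by their cells.

Thicken these sets vertically so that they are closed and contain the graph. By Lemma 5, each vertical section of the union has total length $O(\theta^{1/5}\log(1/h))$. A cylindrical decomposition gives $O(\log^2(1/h))$ subintervals, over each of which the union consists of disjoint bands with simple edges. The graph is connected, so it stays in one band. It is therefore within $\theta^{1/6}/2$ of a bounded simple function $\phi$.

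*Polynomials.* Fix $j$. Cut into $O(1)$ further intervals on which $\phi^{(j)}$ and $\phi^{(j+1)}$ exist and keep their signs. At a point at distance $e$ from the nearer end, $|\phi^{(j)}|$ is no larger than it is throughout one of the two adjacent intervals of length $e$. A divided difference on that interval gives $|\phi^{(j)}|=O(e^{-j})$.

Taylor polynomials of degree $j-1$ thus have error at most $\theta^{1/6}/2$ on intervals of length a small multiple of $e\,\theta^{1/(6j)}$. Within $\theta$ of the ends we use constants, as $w$ is Lipschitz. This needs $O(\theta^{-1/(6j)}\log(1/\theta))$ parts. Since $\theta$ is a fixed power of $h$, this number is $\preceq1$ for a large fixed $j$. ∎

The algorithm does not need to find the partition of Lemma 8. Starting from each piece, it interpolates $\min(V_3,\tau+r)$ at $j$ equally spaced points. It accepts the interval if the uniform error is at most $\theta^{1/7}$, and bisects it otherwise.

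By Lemmas 7 and 8, an interval is accepted if it contains no breakpoint of that partition. It is also accepted if it is shorter than $\theta$. So the result $P$ has $\preceq M$ parts, and each level of bisection costs $\preceq M^2$. Moreover,

$$|P-\min(w,\tau+r)|\le2\theta^{1/7}.$$

Keep $P$ only where $P\le\tau+r-3\theta^{1/7}$. There $w<\tau+r$, so $P$ approximates $w$ itself. Every point with $w\le\tau+r/2$ is kept.

The new table is the closure of the minimum of $V$ and the retained part of $P$. It satisfies (2) with the time $\tau+r/2$ and the tolerance $\theta^{1/8}=\eta^{1/192}$. It has $\preceq M$ intervals, and the whole round costs $\preceq M^2$.

### 3. 4. Evaluation

After the last round, $|V-w|\le\eta$ on all of $\Gamma$. Launch and move the bundles once more. Register each patch in those squares of side $H$ that come within $\theta^3$ of it.

For $x\in R$, return the least $T$ at which a living ray is within $\theta^3$ of $x$. If $x$ is within $\theta^3$ of $\Gamma$, include the value of $V$ at the nearest boundary point in this minimum. Each patch registered at $x$ needs $O(1)$ tree queries, as in 3.3.3.

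By (F2), the result is at least $w(x)-O(\theta^3)$. Conversely, consider the part of an optimal path after its last point on $\Gamma\cup\Sigma$. It is either shadowed by a living ray, or starts on $\Gamma$ and is shorter than $\theta^{12}$. So the result is at most $w(x)+O(\theta^3)$.

A point of $\Omega$ is evaluated in a modified region within $O(h^k)$ of it, after projection if necessary. Near an interface either side may be used, because $S$ is Lipschitz.

## 4. Results and discussion

### 4. 1. Accuracy and cost

**Theorem 1.** *Fix $k\ge2$, $\Lambda$ and $\delta>0$. For every medium satisfying (a)–(d) and every $0<\varepsilon<1$, the method constructs a function $\tilde S$ with*

$$\sup_\Omega|\tilde S-S|\le\varepsilon .$$

*It uses $O(\varepsilon^{-2/k})$ values of the slowness, $O(\varepsilon^{-1/k})$ points of the curves, and $O(\varepsilon^{-2/k-\delta})$ operations.*

*Evaluating $\tilde S$ costs $O(\varepsilon^{-\delta})$ on average over $\Omega$, and at most $O(\varepsilon^{-1/k-\delta})$ at any point. On any square lattice of spacing at most $\varepsilon^{1/k}$, the average cost per node is $O(\varepsilon^{-\delta})$. The constants depend only on $k,\Lambda,\delta$.*

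*Proof.* Perform the sweeps of 2.1, solving each problem (1) by Section 3. Tables pass between adjacent regions by composition with piecewise polynomial approximations of the change of parameter. Negative values are replaced by zero.

Each solution adds an error $O(h^k)$, by 3.1 and (3). The total number of rounds depends only on $k,\Lambda$. So the final error is $O(h^k)$, every table has $\preceq1/h$ intervals, and the total cost is $\preceq h^{-2}$.

At the end there are $\preceq h^{-2}$ patches, each of diameter $O(H)$. This gives the average and lattice bounds. Each of the $\preceq1/h$ bundles is near a given point for $O(1)$ steps, which gives the worst-case bound.

Take $h$ to be a small multiple of $\varepsilon^{1/k}$, and run the method with a sufficiently small multiple of the prescribed $\delta$. ∎

In particular, for every $t$ the computed excited set satisfies

$$\{S\le t-\varepsilon\}\subset\{\tilde S\le t\}\subset\{S\le t+\varepsilon\}.$$

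### 4. 2. Comparison with a lower bound

The following argument is the usual one from information-based complexity [23].

**Theorem 2.** *Let $\Lambda$ be sufficiently large in terms of $k$. Suppose that a deterministic method produces an approximation of $S$ from $Q\ge1$ values of the slowness, possibly chosen adaptively. Then its uniform error is at least $cQ^{-k/2}$ for some medium satisfying (a)–(d).*

*Proof.* Let $\Omega$ be smooth and convex, and let it contain $[0,\frac12]^2$. Let the left side of this square lie on the wall and be the initial front. Run the method with $n=1$, for which $S=x_1$ on the square.

Divide the square into $N^2$ equal open squares, where $N=\lceil\sqrt{2Q}\,\rceil$. At least half of them contain no sample, so some row has at least $N/2$ empty squares. In each of these, subtract from $n$ a rescaled copy of a fixed smooth bump, of height $cN^{-k}$ and positive at the centre.

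Condition (b) still holds, and the method returns the same function. But the time along the middle line of that row has fallen by at least $c'N^{-k}$. At the end of this line, the error is at least $c'N^{-k}/2$ for one of the two media. ∎

Thus the number of samples in Theorem 1 has the optimal order, and the exponent of the cost is optimal up to the arbitrary $\delta$.

### 4. 3. Rotating waves and limitations

A wave rotating around an obstacle is described by an eikonal on the cover that unwinds the medium around it. Up to any fixed time the wave occupies boundedly many sheets, so an $m$-fold cover suffices.

Place the origin inside the obstacle. The map $z\mapsto z^m$ identifies this cover with a planar medium of slowness $m|z|^{m-1}n(z^m)$. After rescaling, it satisfies (a)–(d) with a larger $\Lambda$. Theorem 1 therefore gives all excitation times during any fixed number of turns.

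This includes the five geometries simulated in [1]: a circular obstacle, alone or inside a concentric or eccentric circular interface. Their data are smooth, so $k$ is arbitrary. Accuracy $\varepsilon$ then costs $O(\varepsilon^{-\delta})$ for every $\delta>0$.

The result describes the excitable medium as long as successive excitations of each point are separated by more than the recovery time. It does not cover a front that breaks on a refractory tail, which the program in [1] allows. Interfaces that meet, or across which the jump vanishes, are also excluded. The constants are large and grow with the number of turns. The bounds count operations on real numbers, and the method has not been implemented.
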